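\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,natbib,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{bibl}{Bibliographical remark}

\newcommand{\pa}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma_{n+1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\con}{\mathrm{Con}_{\T,\Sigma_{n+1}}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title[The universal algorithm without reflection]
      {The hierarchical universal algorithm without reflection principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Woodin's theorem on the universal algorithm has been generalised by Blanck to
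arithmetically definable extensions of fragments of arithmetic. This paper gives a
short proof of that generalisation from the diagonal lemma and the compactness
theorem. The algorithm is made to wait until a G\"odel sentence fails, so its
emptiness under the assumption of consistency is immediate. No reflection principle,
arithmetised completeness theorem or embedding theorem is used. The extension property
is obtained for models of any cardinality, and for countable models the omitting types
theorem provides an end-extension.
\end{abstract}

\maketitle

\section{Introduction}

The universal algorithm of \citet{woodin2011} has been revisited several times in
recent years \citep{blanck_enayat2017,hamkins2018,blanck2021,blanck2026}. It enumerates
a provably finite set that can be turned into any larger finite set by extending the
model in which it is run. The hierarchical form of the result, due to
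\citet[Theorem~4.8]{blanck2021}, is:

\begin{thm}\label{thm:main}
Suppose that $\T$ is consistent, $\Sigma_{n+1}$-definable and $\Pi_n$-complete, and
that it extends $\IS$. Then some $\Sigma_{n+1}$ formula $W(x)$ has the following
properties:
\begin{enumerate}
\item $\IS\vdash$ ``$W$ is finite'';
\item $\IS+\mathrm{Th}_{\Pi_n}(\mathbb N)\vdash\con\to W=\emptyset$;
\item whenever $\M\models\T$ and $s$ is an $\M$-finite set with
$\M\models W\subseteq s$, some $\Sigma_n$-elementary extension of $\M$ satisfies
$\T+W=s$.
\end{enumerate}
If $\M$ is countable, the extension in \textup{(3)} can be chosen to be an
end-extension.
\end{thm}

Blanck states (1) over $\IS+\mathrm{Th}_{\Pi_n}(\mathbb N)$, and (3) for countable
models. The last sentence is not part of his statement, but his argument yields it, so
we prove it too.

The simplest earlier proofs that we know of are those of Shavrukov and of
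\citet{hamkins2018}. Hamkins works with r.e.\ extensions of $\pa$ and relies on
Mostowski's reflection theorem, which is unavailable for a finitely axiomatisable
theory such as $\mathrm I\Sigma_1$. Shavrukov's method does apply to fragments, and is
the one used by \citet{blanck2021,blanck2026}. There, (2) is proved by reasoning inside
the provability predicate, using formalised small reflection. For (3), small reflection
gives a series of bounded consistency statements, from which a model is obtained by the
Orey--H\'ajek--Guaspari--Lindstr\"om characterisation. In \citet{blanck2021} that
characterisation rests on the low basis theorem, the arithmetised completeness theorem,
McAloon's theorem on initial segments, and Friedman's embedding theorem.

We keep the idea of descending ranks, which these proofs share, and dispense with all
the results just named. Two changes make this possible. First, the algorithm does
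nothing until it has seen that a G\"odel sentence is false, and then takes the best of
the moves that have accumulated. This gives (2) without any analysis of the moves.
Second, the ranks are read off directly from the compactness theorem. Since the moves
no longer have to be analysed inside a provability predicate, only standard ranks need
to have any meaning.

\section{Notation and conventions}

Fix $n\geq 0$ and $\T$ as in Theorem~\ref{thm:main}. Let $\B$ be
$\IS+\mathrm{Th}_{\Pi_n}(\mathbb N)$, where $\mathrm{Th}_{\Pi_n}(\mathbb N)$ is the set
of true $\Pi_n$ sentences. By $\Pi_n$-completeness, $\T\vdash\B$. Since $\B$ proves
every true $\Sigma_{n+1}$ sentence, its models agree with $\mathbb N$ about $\Pi_n$
formulae at standard arguments.

Finite sets are identified with their binary codes, and $\eps$ is the associated
membership relation. For a formula $W(x)$, we write $W=v$ for
$\forall x(W(x)\leftrightarrow x\eps v)$, and read $W\neq v$ and $W\subseteq v$
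accordingly. ``$W$ is finite'' is the sentence $\exists v(W=v)$.

Fix any $\Sigma_{n+1}$ definition $\tau$ of a set of axioms for $\T$. The sentence
$\Box\phi$ says that $\phi$ has a proof from the axioms given by $\tau$ together with
some true $\Sigma_{n+1}$ sentence, where truth is expressed by the usual partial truth
predicate. Then $\con$ is $\lnot\Box\bot$.

A \emph{$\T$-extension} of a model $\M\models\T$ is a $\Sigma_n$-elementary extension
that satisfies $\T$. In particular, $\M$ is a $\T$-extension of itself. Let $\D(\M)$
consist of $\T$ and all $\Sigma_{n+1}$ sentences with parameters from $M$ that hold in
$\M$. Up to isomorphism, the models of $\D(\M)$ are exactly the $\T$-extensions
of~$\M$.

\section{Preliminary principles}

We take the following textbook material for granted; see
\citet[Chapters~I and~III]{hajek_pudlak1993}.

\begin{fact}\label{fact:basic}
\mbox{}
\begin{enumerate}
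\item $\IS$ proves the least number principle for $\Sigma_{n+1}$ formulae. Up to
equivalence in $\IS$, the class $\Sigma_{n+1}$ includes $\Sigma_n$ and $\Pi_n$ and is
closed under $\land$, $\lor$, $\exists$ and bounded quantifiers.
\item The functions with $\Sigma_{n+1}$ graphs that are provably total in $\IS$ are
closed under primitive recursion, and $\IS$ proves the recursion equations.
\item There is a $\Sigma_{n+1}$ formula $\Sat(d,v)$ such that
$\IS\vdash\sigma(v)\leftrightarrow\Sat(\gn\sigma,v)$ for all
$\sigma(v)\in\Sigma_{n+1}$.
\item \textup{(Diagonal lemma)} Given $\gamma(x,y)\in\Sigma_{n+1}$, there is a
$\xi(x)\in\Sigma_{n+1}$ such that $\IS\vdash\xi(x)\leftrightarrow\gamma(x,\gn\xi)$. The
same holds with $x$ omitted.
\end{enumerate}
\end{fact}

Item (1) is used tacitly when we compute complexities. For example, $\Box\phi$ is
$\Sigma_{n+1}$. Only two properties of $\Box$ are needed
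\citep[cf.][Section~2]{beklemishev2005}.

\begin{fact}\label{fact:box}
\mbox{}
\begin{enumerate}
\item If $\sigma$ is a $\Sigma_{n+1}$ sentence and $\T+\sigma\vdash\phi$, then
$\B\vdash\sigma\to\Box\phi$.
\item $\B\vdash\Box\phi\land\Box\lnot\phi\to\Box\bot$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), the provability of $\phi$ from $\tau$ and $\sigma$ is a true $\Sigma_{n+1}$
statement, so $\B$ proves it. For (2), join the two proofs, and replace the two true
$\Sigma_{n+1}$ sentences by a prenex form of their conjunction.
\end{proof}

The first lemma supplies the event for which the algorithm waits.

\begin{lem}\label{lem:wait}
There is a $\Sigma_{n+1}$ sentence $\psi$ such that $\B\vdash\con\to\lnot\psi$, and
every model of $\T$ has a $\T$-extension satisfying $\psi$.
\end{lem}

\begin{proof}
Choose $\psi\in\Sigma_{n+1}$ with $\IS\vdash\psi\leftrightarrow\Box\lnot\psi$. By
Fact~\ref{fact:box}, $\B$ proves $\psi\to\Box\psi$, and hence $\psi\to\Box\bot$.

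Suppose that $\M\models\T$ and that $\D(\M)\vdash\lnot\psi$. Conjoin the finitely many
sentences of $\D(\M)\setminus\T$ that are used, and quantify their parameters
existentially. This gives a $\Sigma_{n+1}$ sentence $\sigma$, true in $\M$, with
$\T+\sigma\vdash\lnot\psi$. Then $\M$ satisfies $\lnot\psi$ and, by
Fact~\ref{fact:box}(1), also $\Box\lnot\psi$. This contradicts the choice of $\psi$.
\end{proof}

\begin{bibl}
This is a form of the observation of \citet{kreisel1962} that the inconsistency of a
theory is $\Pi_1$-conservative over it. The link between partial conservativity and
extensions of models, used here and in the next lemma, is also classical; see
\citet{guaspari1979} and \citet[Section~3]{hamkins2018}.
\end{bibl}

The second lemma supplies the ranks.

\begin{lem}\label{lem:rank}
There is a $\Sigma_{n+1}$ formula $X(e,r,v)$ such that, for every $\M\models\T$, every
$a\in M$ and every formula $\phi(v)$, the following are equivalent:
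\begin{enumerate}
\item $\phi(a)$ holds in every $\T$-extension of $\M$;
\item $\M\models X(\gn\phi,r,a)$ for some standard $r$.
\end{enumerate}
In particular, \textup{(2)} implies $\M\models\phi(a)$.
\end{lem}

\begin{proof}
Consider the set of pairs $(\gn\phi,\gn\sigma)$ such that $\sigma(v)\in\Sigma_{n+1}$
and $\T\vdash\forall v(\sigma(v)\to\phi(v))$. Like $\T$, it is $\Sigma_{n+1}$-definable
in $\mathbb N$, say by $\exists k\,P(e,d,k)$ with $P\in\Pi_n$. Put
\[
X(e,r,v)\coloneqq\exists d\leq r\,\exists k\leq r\,(P(e,d,k)\land\Sat(d,v)).
\]
Since $\M$ evaluates $P$ correctly at standard arguments, (2) says that
\[
\M\models\sigma(a)\quad\text{and}\quad\T\vdash\forall v(\sigma(v)\to\phi(v))
\quad\text{for some }\sigma(v)\in\Sigma_{n+1}.
\]
This implies $\D(\M)\vdash\phi(a)$, which is (1). Conversely, if $\D(\M)\vdash\phi(a)$,
we obtain such a $\sigma$ by conjoining the sentences of $\D(\M)\setminus\T$ that are
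used and existentially quantifying all parameters other than $a$.
\end{proof}

\section{The universal algorithm}

We can now prove the three items of the theorem. Once $\psi$ has been verified, the
algorithm keeps moving to the superset of its current output that has been ruled out
with the least rank.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(1)--(3)}]
Write $\psi$ as $\exists w\,\psi_0(w)$ and $X$ as $\exists w\,X_0(e,r,v,w)$, with
$\psi_0,X_0\in\Pi_n$. In $\IS$, define finite sets $S_0\subseteq S_1\subseteq\dots$
from a parameter $e$, starting with $S_0=\emptyset$. Stage $t$ is \emph{open} if
$\exists w\leq t\,\psi_0(w)$. A pair $(r,s)$ is a \emph{candidate} of \emph{rank} $r$
at stage $t$ if
\[
r,s\leq t,\qquad \exists w\leq t\,X_0(e,r,s,w),\qquad\text{and}\qquad S_t\subseteq s.
\]
If stage $t$ is open and has a candidate, \emph{choose} the lexicographically least
candidate $(r,s)$ and put $S_{t+1}=s$. Otherwise put $S_{t+1}=S_t$.

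Each step is a bounded search, so by Fact~\ref{fact:basic} the function
$(e,t)\mapsto S_t$ is provably total with a $\Sigma_{n+1}$ graph. Being a candidate at
$t$ and being chosen at $t$ are therefore $\Sigma_{n+1}$ conditions. By the diagonal
lemma, take $W(x)\in\Sigma_{n+1}$ such that
\[
\IS\vdash W(x)\leftrightarrow\exists t\,(x\eps S_t),
\qquad\text{where } e=\gn{W\neq v}.
\]

For (1), reason in $\IS$:
\begin{quote}
If no pair is ever chosen, then $W=\emptyset$. Otherwise, by two uses of the least
number principle, there is a lexicographically least pair $(r^*,s^*)$ among those ever
chosen. Whenever it is chosen, it is a candidate at the next stage, which is also open,
so by minimality it is chosen again. By induction, $S_t=s^*$ from some stage on. Hence
$W=s^*$.
\end{quote}

For (2), $\B+\con$ proves $\lnot\psi$. It therefore proves that no stage is open, and
that $W=\emptyset$.

For (3), let $\M\models\T+W\subseteq s$, and suppose that $W\neq s$ in every
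$\T$-extension of $\M$. By Lemma~\ref{lem:rank}, $\M\models X(e,r,s)$ for some standard
$r$. Since $s$ includes every $S_t$ of $\M$, the pair $(r,s)$ is a candidate at some
stage $t\in M$. By Lemma~\ref{lem:wait}, $\M$ has a $\T$-extension $\K\models\psi$, and
$(r,s)$ is a candidate at $t$ in $\K$ as well.

In $\K$, let $t'$ be the least open stage with $t'\geq t$. Then $S_{t'}=S_t$, so
$(r,s)$ is still a candidate at $t'$, and a pair of rank at most $r$ is chosen there.
Thus the least pair $(r^*,s^*)$ ever chosen in $\K$ has standard rank. Since
$\K\models X(e,r^*,s^*)$, Lemma~\ref{lem:rank} gives $\K\models W\neq s^*$. But
$\K\models W=s^*$ by the proof of (1), a contradiction.
\end{proof}

This establishes everything in Blanck's statement. The additional claim about
end-extensions follows from the next lemma, with $W=s$ as $\theta$. We use the omitting
types theorem \citep[Section~2.2]{chang_keisler1990}: a consistent theory $\mathrm U$
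in a countable language has a model omitting each of countably many sets $p(x)$ of
formulae, provided that no formula $\phi(x)$ consistent with $\mathrm U$ implies, over
$\mathrm U$, all the members of one of these sets.

\begin{lem}\label{lem:end}
Let $\M\models\T$ be countable, and let $\theta$ be a sentence with parameters from
$M$. If $\theta$ holds in some $\T$-extension of $\M$, then it holds in a
$\T$-extension that is an end-extension.
\end{lem}

\begin{proof}
Write $\D$ for $\D(\M)$. We first show that, for $b\in M$ and $\phi(x)$ with parameters
from $M$,
\begin{equation}\label{eq:rule}\tag{$*$}
\text{if $\D\vdash\phi(a)$ for all $a<b$ in $\M$, then
$\D\vdash\forall x<b\,\phi(x)$.}
\end{equation}
Code the parameters by one element $c$, so that $\phi(x)$ is equivalent over $\D$ to
$\chi(\langle x,c\rangle)$ with $\chi(v)$ parameter-free. By Lemma~\ref{lem:rank}, each
$a<b$ satisfies $X(\gn\chi,r,\langle a,c\rangle)$ in $\M$ for some standard $r$, and
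hence, by the definition of $X$, for all larger $r$. It follows that the $\Sigma_{n+1}$
formula
\[
\forall x<b\;X(\gn\chi,r,\langle x,c\rangle)
\]
holds in $\M$ for some standard $r$. Indeed, if $b$ is standard, take the maximum of
finitely many ranks. If not, the formula holds for every non-standard $r$, so the least
$r$ satisfying it is standard. With this $r$ it remains true in each $\T$-extension
$\K$, and Lemma~\ref{lem:rank}, applied to $\K$, gives
$\K\models\forall x<b\,\phi(x)$. This proves \eqref{eq:rule}.

For $b\in M$, let $p_b(x)=\{x<b\}\cup\{x\neq a:\M\models a<b\}$. Suppose that $\phi(x)$
implies every member of $p_b(x)$ over $\D+\theta$. Then
$\D\vdash\theta\to\lnot\phi(a)$ for all $a<b$, so
$\D+\theta\vdash\forall x<b\,\lnot\phi(x)$ by \eqref{eq:rule}. As $\phi(x)$ also
implies $x<b$, it is inconsistent with $\D+\theta$. Hence some model of $\D+\theta$
omits every $p_b$, and this model is an end-extension of $\M$.
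\end{proof}

\begin{bibl}
Moving to a superset that has been refuted with a smaller rank is the idea of
Shavrukov's unpublished construction, as presented by \citet{blanck2021,blanck2026}. It
has its roots in the Solovay functions of \citet{berarducci1990} and
\citet{japaridze1994}; \citet{hamkins2018} independently found a similar construction.
For $n=0$, the conclusion of Lemma~\ref{lem:end} belongs to the known characterisation
of $\Pi_1$-conservativity \citep{blanck_enayat2017}. Building end-extensions by
omitting types is a classical method; compare \citet{keisler_morley1968} and
\citet{wilkie_paris1989}.
\end{bibl}

\section{Discussion}

The earlier proofs and the present one all depend on the fact that no move of standard
rank is ever made. In Blanck's proof that fact is needed twice: externally for (3), and
in formalised form, for all ranks, for (2). Waiting for $\psi$ removes the second use.
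The wait does no harm to (3), because a candidate survives for as long as the algorithm
is idle, and the wait can always be ended in a $\T$-extension. The formula $P$ may then
be any formula with the right extension in $\mathbb N$, and formalised provability is
confined to Fact~\ref{fact:box} and Lemma~\ref{lem:wait}.

The proof also shows how little the consistency statement matters. By compactness, a
$\Sigma_{n+1}$ sentence $\psi$ is $\Pi_{n+1}$-conservative over $\T$ iff every model of
$\T$ has a $\T$-extension satisfying $\psi$. For any such $\psi$, the construction
gives a formula $W$ satisfying (1) and (3) with $\IS\vdash W\neq\emptyset\to\psi$.
Conversely, if there is such a $W$, then applying (3) to $W\cup\{0\}$ shows that $\psi$
is $\Pi_{n+1}$-conservative. The $\Sigma_{n+1}$ events for which a universal algorithm
can be made to wait are therefore exactly the $\Pi_{n+1}$-conservative ones.

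Countability is used only in Lemma~\ref{lem:end}. For r.e.\ extensions of $\pa$,
end-extensions are known to exist for uncountable models as well
\citep{blanck_enayat2017,hamkins2018}. That result lies outside
Theorem~\ref{thm:main}, and we do not reprove it.

\end{document}
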